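# A short proof of the sharp O'Neil inequality on quantum tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukochev, Tastankul, Tulenov and Zanin recently proved O'Neil's rearrangement inequality, with optimal constant one, for the convolution of two operators on quantum tori. We give a short, self-contained proof. For partial isometries, O'Neil's bound equals the minimum of the three endpoint bounds, and the general case follows by integrating over spectral layers. The endpoint bounds hold because convolution is the entrywise product of matrices.

## 1. The theorem and its earlier proofs

Let $M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. For $x\in L_1(M)$ and $s,t>0$, put
$$
d_x(\lambda)=\tau\big(1_{(\lambda,\infty)}(|x|)\big),\qquad
\mu(s,x)=\inf\{\lambda\ge0: d_x(\lambda)\le s\},\qquad
K_t(x)=\int_0^t\mu(s,x)\,ds .
$$
Note that $\mu(s,x)=0$ for $s\ge\tau(\mathbf 1)$. For nonnegative measurable functions $f,g$ on $(0,\infty)$, O'Neil's functional is
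$$
O_t(f,g)=\int_0^t f\cdot\int_0^t g\;+\;t\int_t^\infty fg .
$$

For a real skew-symmetric $d\times d$ matrix $\theta$, let $M_\theta=L_\infty(\mathbb T^d_\theta)$ be the quantum torus with its tracial state $\tau$. It is generated by unitaries $e_n=e_n^\theta$, $n\in\mathbb Z^d$, satisfying
$$
e_ne_m=\sigma_\theta(n,m)e_{n+m},\qquad
\sigma_\theta(n,m)=e^{\pi i\langle n,\theta m\rangle},\qquad
\tau(e_n)=\delta_{n,0}.
$$
They form an orthonormal basis of $L_2(M_\theta)$ for the inner product $\langle \xi,\eta\rangle=\tau(\xi^*\eta)$. An element $x\in L_1(M_\theta)$ is determined by its Fourier coefficients $\hat x(n)=\tau(xe_n^*)$.

**Theorem 1** (Sukochev–Tastankul–Tulenov–Zanin). *Let $\alpha,\beta$ be real skew-symmetric $d\times d$ matrices, $x\in L_1(M_\alpha)$ and $y\in L_1(M_\beta)$. There is a unique $x\star y\in L_1(M_{\alpha+\beta})$ with Fourier coefficients $\hat x(n)\hat y(n)$. For $0<t<1$ it satisfies*
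$$
\int_0^t\mu(s,x\star y)\,ds\le
\int_0^t\mu(s,x)\,ds\int_0^t\mu(s,y)\,ds+t\int_t^1\mu(s,x)\mu(s,y)\,ds .
$$
*The constant one on the right is optimal.*

The convolution was constructed in [2], and the inequality is the main result of [1] (Theorem 3.6). As in [1], it is a case of a statement about bilinear maps.

**Theorem 2.** *Let $M_1,M_2,M_3$ be von Neumann algebras with normal faithful semifinite traces. Let $B:L_1(M_1)\times L_1(M_2)\to L_1(M_3)$ be a bilinear map such that*
$$
\|B(x,y)\|_1\le\|x\|_1\|y\|_1 \tag{1}
$$
*for all $x,y$, and*
$$
\|B(x,y)\|_\infty\le\min\{\|x\|_1\|y\|_\infty,\ \|x\|_\infty\|y\|_1\} \tag{2}
$$
*whenever $x$ and $y$ are also bounded. Then, for all integrable $x,y$ and all $t>0$,*
$$
K_t(B(x,y))\le O_t(\mu(x),\mu(y)).
$$

For tracial states this is [1, Corollary 3.5]. Semifinite traces require no extra work in our proof.

### Earlier proofs

The commutative inequality is due to O'Neil [4, Lemma 1.5]. The simplest proof I know in the literature is Kolyada's, for convolution on $\mathbb R^n$ [5, Theorem 2.4]. It cuts $f$ at the height $f^*(t)$ and estimates the two pieces separately. The upper piece is handled by Fubini's theorem. The lower piece needs the Hardy–Littlewood rearrangement inequality, which is proved beforehand by a double layer-cake integral.

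The noncommutative proof in [1] follows the authors' earlier paper [3] and reduces the problem to O'Neil's lemma. It enlarges the algebras to make them diffuse and identifies three abelian subalgebras with $L_\infty(0,1)$. It then builds a scalar bilinear map using a conditional expectation, checks the endpoint bounds for that map, and quotes O'Neil. Two approximation arguments remove the boundedness assumptions.

The bounds (1) and (2) for $\star$ are imported into [1] from [2]. There they are obtained from a normal homomorphism $M_{\alpha+\beta}\to M_\alpha\overline\otimes M_\beta$, its preadjoint, and an anti-isomorphism reversing the deformation parameter.

### What is new

The contribution of this note is the proof, which rests on two identities.

1. For $a,b\ge 0$,
$$O_t(1_{(0,a)},1_{(0,b)})=\min\{ab,\ ta,\ tb\}.$$
The double layer-cake integral can therefore be applied directly to O'Neil's inequality. The whole proof of Theorem 2 has the form that the proof of the Hardy–Littlewood lemma alone has in [5]. It needs no cut at $\mu(t,x)$, no Hardy–Littlewood inequality, and no reduction to the commutative case.

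2. In the Fourier bases, the matrix of $x\star y$ is the entrywise product of the matrices of $x$ and $y$. One elementary matrix estimate then gives the existence of $\star$ and all three endpoint bounds.

The tools are classical. Reduction to characteristic functions is standard in interpolation theory; see Stein and Weiss [7] and, for multilinear maps, Sharpley [8]. The matrix estimate is Schur's [9]. Schur multipliers were used on quantum tori and twisted group algebras in [10, 11], and multipliers between different cocycles are studied in [12].

### What is assumed

We use no result from [1]–[5]. Besides the spectral theorem and the basic properties of $L_1(M)$, we need only the triangle inequality for the Ky Fan norms [6, Theorem 4.4] and their two obvious upper bounds:
$$
K_t \text{ is a norm on } L_1(M),\qquad K_t(z)\le\min\{\|z\|_1,\ t\|z\|_\infty\}. \tag{3}
$$

## 2. Proof of Theorem 2

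**Partial isometries.** Let $u\in M_1$ and $v\in M_2$ be integrable partial isometries, and put $a=\|u\|_1$, $b=\|v\|_1$. Then $\mu(u)=1_{(0,a)}$ and $\mu(v)=1_{(0,b)}$. By symmetry, assume $a\le b$. From (1), (2) and (3),
$$
K_t(B(u,v))\le a\min\{b,t\}
=\min\{a,t\}\min\{b,t\}+t(a-t)_+
=O_t(\mu(u),\mu(v)). \tag{4}
$$
The middle equality is clear if $a\le t$. If $a>t$, it reads $at=t^2+t(a-t)$.

**Layers.** Let $x=w|x|$ be the polar decomposition of $x\in L_1(M_1)$. For $\lambda>0$, put
$$x_\lambda=w\,1_{(\lambda,\infty)}(|x|).$$
This is a partial isometry with $\|x_\lambda\|_1=d_x(\lambda)$, and
$$
x=\int_0^\infty x_\lambda\,d\lambda,\qquad
\mu(s,x)=\int_0^\infty\mu(s,x_\lambda)\,d\lambda. \tag{5}
$$

The first formula is the spectral theorem applied to $r=\int_0^\infty 1_{(\lambda,\infty)}(r)\,d\lambda$. It holds as a Bochner integral in $L_1$. Indeed, $\int_0^\infty\|x_\lambda\|_1\,d\lambda=\|x\|_1$, and the integrand is continuous outside a countable set because $\|x_\lambda-x_{\lambda'}\|_1=|d_x(\lambda)-d_x(\lambda')|$.

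The second formula holds because $\mu(s,x_\lambda)$ equals $1$ when $d_x(\lambda)>s$, that is, when $\lambda<\mu(s,x)$, and equals $0$ otherwise.

**Integration.** Decompose $y$ into layers $y_\nu$ in the same way. By (1), $B$ commutes with Bochner integrals in each variable. The triangle inequality for $K_t$, followed by (4), gives
$$
\begin{aligned}
K_t(B(x,y))
&\le\int_0^\infty\!\!\int_0^\infty K_t(B(x_\lambda,y_\nu))\,d\lambda\,d\nu\\
&\le\int_0^\infty\!\!\int_0^\infty O_t(\mu(x_\lambda),\mu(y_\nu))\,d\lambda\,d\nu
=O_t(\mu(x),\mu(y)).
\end{aligned}
$$
The last equality is Tonelli's theorem together with (5). ∎

## 3. Proof of Theorem 1

A reader who takes the endpoint bounds from [2], as [1] does, needs only the last paragraph of this section. We prove those bounds here to make the argument self-contained.

**Convolution is an entrywise product.** For $x\in M_\theta$, let $[x]$ be the matrix of left multiplication by $x$ on $L_2(M_\theta)$ in the basis $(e_n)$. It is an operator on $\ell_2=\ell_2(\mathbb Z^d)$ of norm $\|x\|_\infty$. Since $\langle m,\theta m\rangle=0$, its entries are
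$$
[x]_{km}=\langle e_k,xe_m\rangle=\sigma_\theta(k,m)\,\hat x(k-m). \tag{6}
$$

Let $x\in M_\alpha$ and $y\in M_\beta$. Both $\hat x$ and $\hat y$ lie in $\ell_2$, so the series
$$x\star y=\sum_n\hat x(n)\hat y(n)\,e_n^{\alpha+\beta}$$
converges absolutely in $M_{\alpha+\beta}$. Write $\circ$ for the entrywise product of matrices. Since $\sigma_{\alpha+\beta}=\sigma_\alpha\sigma_\beta$, formula (6) gives
$$
[x\star y]=[x]\circ[y]. \tag{7}
$$

**Schur's estimate.** For every bounded operator $A$ on $\ell_2$,
$$
\|[x]\circ A\|\le\|x\|_1\|A\|. \tag{8}
$$
To see this, write $x=w|x|=\eta^*\xi$ with $\xi=|x|^{1/2}$ and $\eta=|x|^{1/2}w^*$. Then $\|\xi\|_2=\|\eta\|_2=\|x\|_1^{1/2}$. Define $V_\xi:\ell_2\to L_2(M_\alpha)\otimes\ell_2$ on the standard basis by $V_\xi\delta_m=\xi e_m\otimes\delta_m$, and define $V_\eta$ likewise. The vectors $V_\xi\delta_m$ are orthogonal and have norm $\|\xi\|_2$. Hence $\|V_\xi\|=\|\xi\|_2$, and similarly $\|V_\eta\|=\|\eta\|_2$. The $(k,m)$ entry of $V_\eta^*(1\otimes A)V_\xi$ is
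$$\langle\eta e_k,\xi e_m\rangle A_{km}=[x]_{km}A_{km},$$
which proves (8).

**The endpoint bounds.** By (7) and (8), $\|x\star y\|_\infty\le\|x\|_1\|y\|_\infty$. Exchanging $x$ and $y$ gives the other half of (2).

The bound (1) is the dual estimate. Let $x\star y=h|x\star y|$ be the polar decomposition, and put
$$g=\sum_n\overline{\hat x(n)}\,\hat h(n)\,e_n^\beta\in M_\beta .$$
By (6), $\overline{[g]}=[x]\circ\overline{[h]}$, where the bar denotes entrywise conjugation. Conjugation preserves operator norms, so (8) gives $\|g\|_\infty\le\|x\|_1$. By Parseval's identity,
$$
\|x\star y\|_1=\langle h,x\star y\rangle
=\sum_n\overline{\hat h(n)}\,\hat x(n)\hat y(n)
=\tau(g^*y)\le\|x\|_1\|y\|_1 .
$$

Bounded operators are dense in $L_1$, so $\star$ extends to a bilinear map on $L_1(M_\alpha)\times L_1(M_\beta)$ satisfying (1). Fourier coefficients are continuous on $L_1$, so the extension still has coefficients $\hat x(n)\hat y(n)$. These determine it uniquely. In particular, it is the convolution of [1, 2].

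**Conclusion.** Theorem 2 with $B(x,y)=x\star y$ gives the inequality. For $x=y=\mathbf 1$ we have $x\star y=\mathbf 1$, and the two sides are $t$ and $t^2+t(1-t)=t$. The constant is therefore optimal. ∎

## 4. Two remarks

**Why O'Neil's functional has this form.** The estimate (4) can be attained for all $0<a\le b\le1$. On $L_1(0,1)$, the map
$$B(f,g)=\frac1b\Big(\int_0^bf\Big)\Big(\int_0^bg\Big)1_{(0,b)}$$
satisfies (1) and (2). It sends $(1_{(0,a)},1_{(0,b)})$ to $a1_{(0,b)}$, and $K_t(a1_{(0,b)})=a\min\{b,t\}$ for every $t$. Every nonnegative decreasing step function is a positive combination of such indicators. So, on these functions, $O_t$ is the smallest bound that is bilinear in $(\mu(x),\mu(y))$ and valid for all maps satisfying (1) and (2).

**Other groups.** Let $G$ be a discrete group with a normalized $\mathbb T$-valued $2$-cocycle $\sigma$. In the twisted group von Neumann algebra $VN(G,\sigma)$, formula (6) becomes
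$$[x]_{km}=\sigma(km^{-1},m)\,\hat x(km^{-1}).$$
The phase is still multiplicative in $\sigma$, so Section 3 applies unchanged. Theorem 1 thus holds for the convolution
$$L_1(VN(G,\sigma_1))\times L_1(VN(G,\sigma_2))\to L_1(VN(G,\sigma_1\sigma_2)).$$
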